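\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\Tmix}{T_{\mathrm{mix}}}
\newcommand{\Trel}{T_{\mathrm{rel}}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\one}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\eps}{\varepsilon}

\title{Guard Orderings and Tight Mixing Bounds\\ for the Wang--Swendsen--Koteck\'y Dynamics}
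\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wang, Yoshida and Zhang proved that the Wang--Swendsen--Koteck\'y (WSK) dynamics for proper $q$-colorings mixes in $O(q^2(\log n+\log\log q))$ steps on chordal and outerplanar graphs. We extend logarithmic mixing to a much larger class of graphs, and we determine the optimal bounds for the two original classes.

The extension rests on a criterion for approximate colorwise tensorization of entropy that asks only for a vertex ordering in which every vertex has few \emph{guards}. It contains the chordal theorem as a special case. It also gives relaxation time $\Theta(q)$ and mixing time $O(q\log q\log n)$ on every $K_{2,k}$-minor-free graph when $q\ge102k$, and on every graph glued along cliques from pieces of maximum degree $\Delta$ when $q\ge51\Delta$. Both color thresholds are optimal up to a logarithmic factor.

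For every chordal graph we compute the spectral gap exactly. The worst-case mixing time on chordal graphs with clique number $\omega\le q$ and $n\ge2\omega$ vertices is $\Theta(\frac{q^2}{q-\omega+1}\log n)$. It is $\Theta(q\log n)$ for outerplanar graphs and for vertex and edge colorings of trees.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A central problem in approximate counting is to sample a uniformly random proper $q$-coloring of a graph. The Glauber dynamics is conjectured to mix rapidly once $q\ge\Delta+2$, where $\Delta$ is the maximum degree. Coupling arguments reached $11\Delta/6$~\cite{Vig99} and later $1.809\Delta$~\cite{CV25}, and a recent preprint of Yang~\cite{Yan26} reaches $(1+1/e+o(1))\Delta$. Cluster algorithms offer a different kind of gain: they can be fast when $q$ is far smaller than $\Delta$. The standard cluster algorithm for colorings is the following one~\cite{WSK89}.

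\begin{definition}[WSK dynamics]
For a proper $q$-coloring $\sigma$ of $G=(V,E)$ and a pair of colors $A\in\binom{[q]}2$, an \emph{$A$-component} is a connected component of the subgraph induced by $\{v:\sigma_v\in A\}$. To \emph{flip} it is to exchange the two colors on it. A step of the WSK dynamics draws $A$ uniformly and flips each $A$-component independently with probability $1/2$.
\end{definition}

\L uczak and Vigoda~\cite{LV05} showed that this chain can be exponentially slow, even on planar graphs. Heinrich~\cite{Hei20} proved polynomial mixing of a single-component variant on chordal graphs. For the WSK dynamics itself, the best bounds we know of are due to Wang, Yoshida and Zhang~\cite{WYZ26}. They proved
\begin{equation}\label{eq:old}
\Tmix=O\bigl(q^2(\log n+\log\log q)\bigr)
\end{equation}
for $n$-vertex chordal graphs with $q$ at least the clique number $\omega$, and for outerplanar graphs with $q\ge3$. They also proved a lower bound of $\Omega_q(\log n)$ for paths.

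\medskip\noindent
\textbf{Challenges in going further.}
The proof of \eqref{eq:old} removes pieces attached along cliques, because this leaves the coloring of the rest uniform. It has no step to take in a graph without clique separators, and finding a replacement is the first open problem of~\cite{WYZ26}. The dependence on $q$ raises a separate difficulty. The entropy inequality behind \eqref{eq:old} cannot certify a rate better than $O(1/(q\log q))$ on any graph; see \eqref{eq:ACTE-lower}. This leads to the following question.

\begin{center}
\emph{Which structure makes the WSK dynamics mix in logarithmic time,\\ and what is the true dependence on the number of colors?}
\end{center}

\subsection{Our Contributions}
Throughout, $q\ge3$ and $n=|V|\ge2$, and all implicit constants are absolute.

\subsubsection{A General Criterion for Logarithmic Mixing}
Let $\mu$ be the uniform distribution on proper colorings, and let $\cF_A$ be the $\sigma$-field generated by the color classes of the colors outside $A$. Following~\cite{WYZ26}, $\mu$ satisfies \emph{approximate colorwise tensorization of entropy} (ACTE) with constant $C$ if, for all $f\ge0$,
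\[
\Ent_\mu f\le C\,\cD(f),\qquad\text{where }\ \cD(f)=\sum_{A\in\binom{[q]}2}\E_\mu\Ent_\mu(f\mid\cF_A).
\]
Our criterion counts only those neighbors of a vertex that are needed to cut it off from the earlier vertices.

\begin{definition}[Guards]
Fix a linear order on $V$. A \emph{guard} of $v$ is the second vertex of an induced path from $v$ to a vertex earlier than $v$. In particular, every earlier neighbor is a guard. A guard $u$ of $v$ is \emph{mutual} if $v$ is also a guard of $u$. The graph is \emph{$(d,m)$-guarded} if, in some order, every vertex has at most $d$ guards, of which at most $m$ are mutual.
\end{definition}

\begin{theorem}[Rapid mixing on guarded graphs]\label{thm:guard}
Let $G$ be $(d,m)$-guarded, and suppose that $r=q-d\ge\max\{1,50m\}$. Then $\mu$ satisfies ACTE with constant $(804+18\log(2r))/r$, and the WSK dynamics has
\[
\Trel\le\frac{402\,q(q-1)}r,\qquad \Tmix=O\Bigl(\frac{q^2\log(2r)}{r}\,\log n\Bigr).
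\]
\end{theorem}

Chordal graphs are $(\omega-1,0)$-guarded, so the case $m=0$ already gives \eqref{eq:old} for them in the whole range $q\ge\omega$. The case $m>0$ covers many new graphs, including graphs of unbounded degree with no clique separator.

\begin{corollary}[Excluded minors and bounded-degree pieces]\label{cor:classes}
Suppose that either
\begin{enumerate}
\item $G$ has no $K_{2,k}$ minor, where $k\ge2$, and $q\ge102k$; or
\item $G$ is glued along cliques from graphs of maximum degree at most $\Delta$, and $q\ge51\Delta$.
\end{enumerate}
Then the best ACTE constant is $\Theta(\log q/q)$, the relaxation time is $\Theta(q)$, and $\Tmix=O(q\log q\log n)$.
\end{corollary}

\begin{remark}[Bounded degree]
Part (2) includes all graphs of maximum degree $\Delta$. For such graphs, polynomial-time sampling is known with far fewer colors, and so is block factorization of entropy when $q$ and $\Delta$ are fixed~\cite{BCC22}. We do not improve these thresholds. Our bounds are uniform in $q$ and in the degrees. For logarithmic mixing of the ferromagnetic Swendsen--Wang dynamics at bounded degree, see~\cite{BCC22,BGPZ26}.
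\end{remark}

\subsubsection{Tight Bounds for Chordal and Outerplanar Graphs}
For the two classes of~\cite{WYZ26}, a different argument removes the factor $\log(2r)$. On chordal graphs the relevant parameter turns out to be the size of the separators.

\begin{theorem}[Chordal graphs]\label{thm:chordal}
Let $G$ be chordal and $q\ge\omega$. Let $s$ be the largest size of a minimal separator of $G$ that has at most $q-2$ vertices, with $s=0$ if there is none. Then
\[
\Trel=\frac{q(q-1)}{q-s},\qquad \Tmix=O(\Trel\log n)=O\Bigl(\frac{q^2}{q-\omega+1}\log n\Bigr).
\]
\end{theorem}

Trees and their line graphs have $s\le1$, which gives the following.

\begin{corollary}[Trees]\label{cor:trees}
On a tree with $n\ge3$ vertices and maximum degree $\Delta$, the WSK dynamics mixes in $O(q\log n)$ steps, for vertex colorings whenever $q\ge3$ and for edge colorings whenever $q\ge\max\{3,\Delta\}$.
\end{corollary}

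For comparison, optimal mixing of local chains for edge colorings of trees of fixed degree was recently proved in~\cite{Wan26}, with one or two more colors.

\begin{theorem}[Outerplanar graphs]\label{thm:outer}
On every outerplanar graph and for every $q\ge3$, $\Tmix=O(q\log n)$.
\end{theorem}

Our last theorem gives the complementary lower bounds.

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $q\ge3$.
\begin{enumerate}
\item On the $n$-vertex path, $\Tmix=\Omega(q\log n)$.
\item If $2\le\omega\le q$ and $n\ge2\omega$, some $n$-vertex chordal graph with clique number $\omega$ has $\Tmix=\Omega\bigl(\frac{q^2}{q-\omega+1}\log n\bigr)$.
\item For every $k\ge1$, some graph of treewidth two on $2k+3$ vertices has $\Tmix\ge\frac14e^{k/(q-1)}$.
\end{enumerate}
\end{theorem}

By (1) and (2), Theorem~\ref{thm:chordal}, Corollary~\ref{cor:trees} and Theorem~\ref{thm:outer} are worst-case optimal in $q$ as well as in $n$. In particular, the factor $q^2$ in \eqref{eq:old} is needed for chordal graphs exactly when $q-\omega=O(1)$. Part (3) is a quantitative example in the spirit of~\cite{LV05}. It shows that the thresholds in Corollary~\ref{cor:classes} cannot be lowered to $o(k/\log k)$ or $o(\Delta/\log\Delta)$.

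\subsection{Technical Overview}
For Theorem~\ref{thm:guard} we reveal the vertices in order, as in the martingale method of Lu and Yau~\cite{LY93}. If no guard of $v$ has a color in $A$, then the $A$-component of $v$ avoids all earlier vertices, however large it is. Hence $\cD(f)$ controls an approximate detailed balance relation for the color of $v$. The error in this relation depends only on the colors of the guards. We bound it by an influence matrix $\Gamma$ that solves $\Gamma=M+\frac8r\Gamma^2$, where $M$ is the adjacency matrix of the mutual guards. Absorbing such errors is a familiar step in entropy tensorization under weak dependence~\cite{CMT15,Mar19}. We do it in Hellinger distance and one color at a time, which keeps the threshold linear in $m$.

For Theorems~\ref{thm:chordal} and~\ref{thm:outer} we condition on the whole sequence of color pairs. The conditional distance to equilibrium is then subadditive under gluing along cliques. Conditioning on earlier trajectories in this way is also used for card shuffling~\cite{HMR12}. Two kinds of pieces remain.
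\begin{itemize}
\item \textbf{Cliques.} Here the chain is a random transposition walk, and the character estimates of Diaconis and Shahshahani~\cite{DS81} apply.
\item \textbf{Cycles.} Like~\cite{WYZ26}, we delete an edge, but we compare trajectories rather than entropies. The edge matters only once in $\binom q2$ steps, while the path relaxes in about $q$ steps. The path therefore supplies a warm start, and the spectral gap from Theorem~\ref{thm:guard} does the rest.
\end{itemize}

The logarithmic lower bounds refine the dyadic argument of~\cite{WYZ26}. For the path, we show that the denominators grow like $e^{O(t/q)}$ rather than $2^t$.

\subsection{Organization}
Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:guard} proves Theorem~\ref{thm:guard} and Corollary~\ref{cor:classes}. Section~\ref{sec:glue} proves Theorems~\ref{thm:chordal} and~\ref{thm:outer}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Section~\ref{sec:open} lists what remains open.

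\section{Preliminaries and Notation}\label{sec:prelim}

\subsection{Graph Decompositions}
We say that $H\cup J$ is obtained by \emph{gluing $J$ to $H$ along $K$} if $K=V(H)\cap V(J)$ is a clique, possibly empty, in both graphs. A graph is \emph{glued along cliques} from $J_1,\dots,J_p$ if it arises from the empty graph by gluing these pieces in turn. A \emph{minimal separator} is an inclusion-minimal vertex set separating some given pair of nonadjacent vertices.

\begin{fact}[see \cite{BP93}]\label{fact:chordal}
Let $G$ be chordal. Its vertices can be ordered so that the earlier neighbors of each vertex form a clique. Its maximal cliques can be listed as $J_1,\dots,J_p$, with $p\le n$, so that for $i>1$ the set $K_i=J_i\cap(J_1\cup\dots\cup J_{i-1})$ lies in some $J_{i'}$ with $i'<i$ and separates $J_i\setminus K_i$ from $J_{i'}\setminus K_i$. The nonempty $K_i$ are exactly the nonempty minimal separators.
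\end{fact}

\begin{fact}[{\cite[Corollary 2.4]{WYZ26}}]\label{fact:outer}
Every outerplanar graph can be built by repeatedly adding an isolated vertex, gluing an edge along a vertex, or gluing a cycle along an edge.
\end{fact}

\subsection{Mixing Times and Entropy}
The mixing time $\Tmix$ is the first time at which the total variation distance to $\mu$ is at most $1/4$ from every start. The relaxation time $\Trel$ is the inverse spectral gap, taken to be $0$ for a chain with one state. We write $D(\cdot\Vert\cdot)$ for relative entropy, so that $\Ent_\mu f=D(f\mu\Vert\mu)$ when $\E_\mu f=1$.

The dynamics \emph{pinned at} $K\subseteq V$ never flips a component that meets $K$. Its stationary distribution, again denoted $\mu$, is uniform on the colorings with the given colors on $K$. With or without pinning, a step with pair $A$ is the orthogonal projection $\Pi_A=\E_\mu[\,\cdot\mid\cF_A]$. The transition matrix is $P=\E_A\Pi_A$, and
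\begin{equation}\label{eq:dir}
\langle\phi,(I-P)\phi\rangle_\mu=\E_A\E_\mu\Var(\phi\mid\cF_A)=\Var\phi-\E_A\Var(\Pi_A\phi).
\end{equation}
ACTE with constant $C$ and convexity give $\Ent(Pf)\le\bigl(1-1/(C\binom q2)\bigr)\Ent f$. By Pinsker's inequality we get, as in~\cite[Theorem 1.3]{WYZ26},
\begin{equation}\label{eq:ACTE-mix}
\Tmix=O\bigl(Cq^2\log(n\log q)\bigr).
\end{equation}

Without pinning, the color of one vertex is itself a Markov chain. It jumps to each other color with probability $1/(q(q-1))$, so its second eigenvalue is $1-1/(q-1)$. Also, $f=\one{\sigma_v=1}$ has $\Ent f=(\log q)/q$ and $\cD(f)=(q-1)(\log2)/q$. Hence every graph has
\begin{equation}\label{eq:ACTE-lower}
\Trel\ge q-1,\qquad C\ge\frac{\log q}{(q-1)\log2}.
\end{equation}

\subsection{Very Many Colors}
The next lemma lets us assume $\log q=O(\log n)$ in all upper bounds on $\Tmix$.

\begin{lemma}\label{lem:many}
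If $q\ge16n^2$, then $\Tmix=O(q\log n)$ on every $n$-vertex graph.
\end{lemma}

\begin{proof}
Let $U$ be the set of colors used by $X_0$, and let $\Omega'$ be the set of injective colorings that avoid $U$. From any start, a given vertex has a color in $U$ at time $t$ with probability at most $n/q+e^{-t/q}$.

Two vertices of equal color get different colors in one step with probability at least $\frac{q-n}{q(q-1)}$, since their color may be paired with an unused one. Two vertices of different colors get the same color with probability at most $\frac1{q(q-1)}$. So they agree at time $t$ with probability at most $e^{-t/(2q)}+2/q$. A union bound gives
\[
\Pr[X_t\notin\Omega']\le2n^2/q+n^2e^{-t/(2q)}.
\]
The same bound for a stationary start, with $U$ unchanged and $t\to\infty$, gives $\mu(\Omega')\ge1-2n^2/q$. Both $\mu$ and the law of $X_t$ are constant on $\Omega'$, by symmetry among the colors outside $U$. Their distance is therefore at most $1/8+n^2e^{-t/(2q)}$.
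\end{proof}

\section{Approximate Colorwise Tensorization of Entropy from Guard Orderings}\label{sec:guard}

Identify the ordered vertex set with $[n]$, and let $S_v$ be the set of guards of $v$. Note that a guard later than $v$ is always mutual.

\subsection{Guard Orderings}
We begin with the examples.

\begin{lemma}[Guarded graph classes]\label{lem:classes}
A graph glued along cliques from graphs of maximum degree at most $\Delta$ is $(\Delta,\Delta)$-guarded. A chordal graph is $(\omega-1,0)$-guarded. For $k\ge2$, a graph with no $K_{2,k}$ minor is $(2k-2,2k-2)$-guarded.
\end{lemma}

\begin{proof}
Order the vertices by the first piece $J_i$ that contains them. An induced path with both ends in $J_1\cup\dots\cup J_i$ stays in this union. Otherwise, consider the last piece in which some vertex of the path first appears. The path enters and leaves the new part of that piece through the gluing clique, which creates a chord. So the guards of a vertex that first appears in $J_i$ are among its neighbors in $J_i$, proving the first claim. For a chordal graph, use the vertex order of Fact~\ref{fact:chordal} and let each piece be a vertex with its earlier neighbors. Then all guards are earlier neighbors, so none is mutual.

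For the last claim, order each component by distance from a root. The root has no guards. Let $v$ be at distance $h\ge1$, and let $T$ be the ball of radius $h-1$ around the root. If $h=1$, then $v$ has one neighbor in $T$. If $h\ge2$, each neighbor of $v$ in $T$ is adjacent to the ball of radius $h-2$, and contracting that ball shows that there are at most $k-1$ of them.

For each $u\in S_v\setminus T$, choose an induced path $v,u,\dots,w$ with $w<v$, and add its vertices after $u$ to $T$. Call the resulting set $T'$. Each $w$ lies in $T$ or has a neighbor there. So $T'$ is connected and is adjacent to every vertex of $S_v\setminus T$. The added vertices are not neighbors of $v$, so $T'$ avoids $\{v\}\cup(S_v\setminus T)$. Contracting $T'$ gives $|S_v\setminus T|\le k-1$.
\end{proof}

Corollary~\ref{cor:classes} follows from Lemma~\ref{lem:classes}, Theorem~\ref{thm:guard} and \eqref{eq:ACTE-lower}. To prove the theorem, let $D_v$ be the vertex set of the component of $v$ in $G-S_v$.

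\begin{lemma}[Locality]\label{lem:local}
\textup{(a)} The vertex $v$ is the earliest vertex of $D_v$. \textup{(b)} If $i<j$ and $S_i$ meets $D_j$, then $i$ and $j$ are mutual guards.
\end{lemma}

\begin{proof}
(a) A shortest path in $G[D_v]$ from $v$ to an earlier vertex would be induced, so its second vertex would lie in $S_v$.

(b) Let $i,u,\dots,w$ be an induced path with $u\in D_j$ and $w<i$. By (a), neither $i$ nor $w$ lies in $D_j$. Since $i$ is adjacent to $u$, we have $i\in S_j$, so $i$ is adjacent to $j$. The path leaves $D_j$ after $u$, so some vertex after $u$ lies in $S_j$ and is adjacent to $j$. Let $z$ be the last neighbor of $j$ on the path. No vertex after $u$ is adjacent to $i$, and hence none of them equals $j$. Thus $i,j,z,\dots,w$ is an induced path, and $j\in S_i$.
\end{proof}

\subsection{Influence Bounds}
For the rest of the section, assume the hypotheses of Theorem~\ref{thm:guard}. We allow an initial segment of the order to be pinned, in which case sums over vertices range over the unpinned ones.

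Given $\sigma_{<v}$, let $\mu_v$ be the conditional law of $\sigma_v$. Let $L_v$ be the set of colors absent from the earlier neighbors of $v$, and put $\ell_v=|L_v|\ge r$. Let $B_{v,c}$ be the indicator that some guard of $v$ has color $c$.

If $B_{v,x}=B_{v,y}=0$, exchanging $x$ and $y$ on $D_v$ gives a proper coloring with the same values on $S_v$ and on the earlier vertices. Hence, given these values, $\sigma_v$ is uniform on the colors absent from $S_v$. The number of such colors is at least $r$, and also at least $\ell_v-m\ge0.98\ell_v$. Consequently, for $x\in L_v$,
\begin{equation}\label{eq:marg}
\mu_v(x)\le\min\Bigl\{\frac1r,\frac1{0.98\ell_v}\Bigr\},\qquad
\E_\mu[B_{v,x}\mid\sigma_{\le v}]\le\frac mr\le0.02,\qquad
\mu_v(x)\ge\frac{0.98}{\ell_v}.
\end{equation}
Here the second bound comes from applying the first to the later guards, and the third follows from the second. Put $\kappa_c(x)=\one{x=c}+1/r$.

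\begin{lemma}[Influence on the guards]\label{lem:inf}
There is a symmetric nonnegative matrix $\Gamma$, with row sums at most $r/40$, such that for all $i<j$, all $c\in[q]$, all feasible $\sigma_{<j}$ and all $x,y\in L_j$,
\[
\bigl|\E_\mu[B_{i,c}\mid\sigma_{<j},\sigma_j=x]-\E_\mu[B_{i,c}\mid\sigma_{<j},\sigma_j=y]\bigr|\le\Gamma_{ij}\bigl(\kappa_c(x)+\kappa_c(y)\bigr).
\]
\end{lemma}

\begin{proof}
Let $M_{ij}$ be the indicator that $i$ and $j$ are mutual guards. Iterate $\Gamma\mapsto M+\frac8r\Gamma^2$, starting from $0$. The iterates are symmetric and increase entrywise. Their row sums stay at most $r/40$, because $\frac r{50}+\frac8r(\frac r{40})^2=\frac r{40}$. Let $\Gamma$ be the limit, so that $\Gamma=M+\frac8r\Gamma^2$.

We use downward induction on $j$. Let $l>j$, and let $z,z'$ be independent samples from $\mu_l$. By the induction hypothesis, the covariance of $\E_\mu[B_{i,c}\mid\sigma_{\le l}]$ and $\E_\mu[B_{j,y}\mid\sigma_{\le l}]$ given $\sigma_{<l}$ has absolute value at most $\Gamma_{il}\Gamma_{jl}$ times
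\begin{align*}
\tfrac12\E\bigl[(\kappa_c(z)+\kappa_c(z'))(\kappa_y(z)+\kappa_y(z'))\bigr]
&=\E_{\mu_l}[\kappa_c\kappa_y]+\E_{\mu_l}\kappa_c\cdot\E_{\mu_l}\kappa_y\\
&\le\frac{\one{c=y}}r+\frac3{r^2}+\frac4{r^2}\le\frac7r\kappa_c(y).
\end{align*}
Summing over the martingale increments gives
\begin{equation}\label{eq:cov}
|\Cov(B_{i,c},B_{j,y}\mid\sigma_{\le j})|\le\tfrac7r(\Gamma^2)_{ij}\,\kappa_c(y).
\end{equation}
For $j=n$ the covariance is zero, so no induction hypothesis is needed.

Fix $\sigma_{<j}$ and $x\ne y$, and let a subscript $x$ denote conditioning on $\sigma_{<j}$ and $\sigma_j=x$. Exchanging $x$ and $y$ on $D_j$ is a bijection from $\{\sigma_j=x,\,B_{j,y}=0\}$ to $\{\sigma_j=y,\,B_{j,x}=0\}$. By Lemma~\ref{lem:local}(b), it changes $B_{i,c}$ by at most $M_{ij}\one{c\in\{x,y\}}$. Therefore
\[
\bigl|\E_x[B_{i,c}\mid B_{j,y}=0]-\E_y[B_{i,c}\mid B_{j,x}=0]\bigr|\le M_{ij}(\kappa_c(x)+\kappa_c(y)).
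\]
By \eqref{eq:marg} and \eqref{eq:cov},
\[
\bigl|\E_xB_{i,c}-\E_x[B_{i,c}\mid B_{j,y}=0]\bigr|=\frac{|\Cov_x(B_{i,c},B_{j,y})|}{1-\E_xB_{j,y}}\le\frac8r(\Gamma^2)_{ij}\,\kappa_c(y),
\]
and the same holds with $x$ and $y$ exchanged. Adding the three bounds completes the induction.
\end{proof}

\subsection{The Entropy Inequality}
By homogeneity and continuity, assume $f>0$ and $\E_\mu f=1$. Let $\nu=f\mu$, and let $\nu_v$ be the law of $\sigma_v$ given $\sigma_{<v}$ under $\nu$. Define the following functions of $\sigma_{<v}$:
\begin{gather*}
\eta_v(c)=\sqrt{\nu_v(c)}-\sqrt{\mu_v(c)},\qquad H_v=\sum_c\eta_v(c)^2,\\
x_{ab}=\nu(\sigma_v=a,\ B_{v,b}=0\mid\sigma_{<v}),\qquad I_v=\sum_{\{a,b\}\subseteq L_v}\bigl(\sqrt{x_{ab}}-\sqrt{x_{ba}}\bigr)^2.
\end{gather*}
Thus $H_v$ is a squared Hellinger distance, and $I_v$ measures the failure of detailed balance at $v$. Put $\cH=\sum_v\E_\nu H_v$ and $\cI=\sum_v\E_\nu I_v$. When $v$ and $\sigma_{<v}$ are fixed, we write $g=\sqrt{\nu_v/\mu_v}$ on $L_v$. The theorem reduces to three estimates.

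\begin{lemma}\label{lem:I}
We have $\cI\le2\cD(f)$.
\end{lemma}

\begin{lemma}\label{lem:H}
We have $\cH\le67\,\cI/r$.
\end{lemma}

\begin{lemma}\label{lem:Ent}
We have $\Ent f\le6\cH+9\,\cI\log(2r)/r$. If $f$ is close enough to $1$, then $\Ent f\le6\cH$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:guard}]
The three lemmas give the ACTE constant. For $f$ near $1$ they give $\Ent f\le804\,\cD(f)/r$. Expanding to second order around $1$ and using \eqref{eq:dir} gives the bound on $\Trel$. Both conclusions also hold with an initial segment pinned. The bound on $\Tmix$ follows from \eqref{eq:ACTE-mix} if $q<16n^2$, and from Lemma~\ref{lem:many} otherwise.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:I}]
For $A=\{a,b\}$, the chain rule gives
\[
\E_\mu\Ent(f\mid\cF_A)=\sum_v\E_\nu D\bigl(\nu(\sigma_v\in\cdot\mid\cF_A,\sigma_{<v})\,\big\Vert\,\mu(\sigma_v\in\cdot\mid\cF_A,\sigma_{<v})\bigr).
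\]
In the term for $v$, keep only the event $\{\sigma_v\in A,\ B_{v,a}=B_{v,b}=0\}$, which is $\cF_A$-measurable. On this event the $A$-component of $v$ lies in $D_v$. It contains no earlier vertex, so the second argument of $D$ is uniform on $A$. Given $\sigma_{<v}$, the event has $\nu$-probability $x_{ab}+x_{ba}$. By convexity and Pinsker's inequality, its contribution given $\sigma_{<v}$ is at least
\[
\frac{(x_{ab}-x_{ba})^2}{2(x_{ab}+x_{ba})}\ge\frac12\bigl(\sqrt{x_{ab}}-\sqrt{x_{ba}}\bigr)^2
\]
whenever $A\subseteq L_v$. Now sum over $A$ and $v$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:H}]
We first bound
\[
\delta_b=\E_\nu[B_{v,b}\mid\sigma_{\le v}]-\E_\mu[B_{v,b}\mid\sigma_{\le v}].
\]
Let $\phi_j(z)=\E_\mu[B_{v,b}\mid\sigma_{<j},\sigma_j=z]$. Telescoping gives
\[
\delta_b=\sum_{j>v}\E_\nu\Bigl[\sum_{z\in L_j}(\nu_j(z)-\mu_j(z))\,\phi_j(z)\Bigm|\sigma_{\le v}\Bigr].
\]
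By Lemma~\ref{lem:inf}, the intervals with centers $\phi_j(z)$ and radii $\Gamma_{vj}\kappa_b(z)$ meet pairwise, so they have a common point. Subtracting this point from $\phi_j$ does not change the inner sum. We also have $|\nu_j-\mu_j|\le\eta_j^2+2\sqrt{\mu_j}\,|\eta_j|$ and $\mu_j\le1/r$. With $\psi_j=\eta_j(b)^2+H_j/r$, the inner sum therefore has absolute value at most
\[
\Gamma_{vj}\Bigl(\psi_j+\frac{2|\eta_j(b)|}{\sqrt r}+\frac{2\sqrt{H_j}}r\Bigr)\le\Gamma_{vj}\Bigl(\psi_j+\sqrt{8\psi_j/r}\Bigr).
\]
Let $\alpha_b=\sum_{j>v}\Gamma_{vj}\E_\nu[\psi_j\mid\sigma_{\le v}]$. Cauchy--Schwarz and the row sum bound give $|\delta_b|\le\alpha_b+\sqrt{\alpha_b/5}$. Multiplying by $|\delta_b|\le1$ gives $\delta_b^2\le\alpha_b+\delta_b^2/2+\alpha_b/10$, that is, $\delta_b^2\le2.2\,\alpha_b$. Since $1+\ell_v/r\le2\ell_v/r$,
\begin{equation}\label{eq:delta}
\sum_{b\in L_v}\delta_b^2\le\frac{4.4\,\ell_v}r\sum_{j>v}\Gamma_{vj}\,\E_\nu[H_j\mid\sigma_{\le v}].
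\end{equation}

Now fix $\sigma_{<v}$. For distinct $a,b\in L_v$, define $y_{ab}$ like $x_{ab}$, with $\mu$ in place of $\nu$. Exchanging colors on $D_v$ shows that $y_{ab}=y_{ba}$. By \eqref{eq:marg},
\[
y_{ab}\ge0.98\,\mu_v(a)\ge0.96\,\ell_v\,\mu_v(a)\mu_v(b).
\]
Moreover $\Var_{\mu_v}g=1-(\E_{\mu_v}g)^2\ge1-\E_{\mu_v}g=H_v/2$. Put $e_{ab}=\sqrt{x_{ab}}-g(a)\sqrt{y_{ab}}$. Then
\[
0.48\,\ell_vH_v\le\sum_{\{a,b\}\subseteq L_v}y_{ab}(g(a)-g(b))^2\le2I_v+4\sum_{a\ne b}e_{ab}^2 .
\]
Evaluate $\delta_b$ and $p=\E_\mu[B_{v,b}\mid\sigma_{\le v}]\le0.02$ at $\sigma_v=a$. Then
\[
e_{ab}^2=\nu_v(a)\bigl(\sqrt{1-p-\delta_b}-\sqrt{1-p}\bigr)^2\le\nu_v(a)\,\delta_b^2/0.98 .
\]
Inserting \eqref{eq:delta} and dividing by $\ell_v\ge r$, we obtain
\[
0.48\,H_v\le\frac{2I_v}r+\frac{18}r\sum_{j>v}\Gamma_{vj}\,\E_\nu[H_j\mid\sigma_{<v}].
\]
Take expectations and sum over $v$. The column sums of $\Gamma$ are at most $r/40$, so $0.48\,\cH\le2\cI/r+0.45\,\cH$.
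\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Ent}]
By the chain rule, $\Ent f=\sum_v\E_\nu D(\nu_v\Vert\mu_v)$. Fix $v$ and $\sigma_{<v}$, and write $D(\nu_v\Vert\mu_v)=\E_{\mu_v}[g^2\log g^2-g^2+1]$. Call $a\in L_v$ \emph{heavy} if $w_a=0.98\,\ell_v\nu_v(a)\ge4$.

If $a$ is not heavy, then $g(a)\le2/0.98$ by \eqref{eq:marg}. From $\log g\le g-1$ we get $g^2\log g^2-g^2+1\le(1+2g)(g-1)^2$. So these colors contribute at most $6H_v$.

If $a$ is heavy, then $4\le g(a)^2\le2\ell_v$ by \eqref{eq:marg}, so $a$ contributes at most $\nu_v(a)\log(2\ell_v)$. At least $0.98\ell_v$ colors are always absent from $S_v$. Hence $\sum_{b\in L_v}x_{ab}\ge w_a$, where the term $b=a$ is included. On the other hand, $\sum_{b\in L_v}x_{ba}\le1$. The triangle inequality gives
\[
\sum_{b\in L_v}\bigl(\sqrt{x_{ab}}-\sqrt{x_{ba}}\bigr)^2\ge(\sqrt{w_a}-1)^2\ge w_a/4 .
\]
Summing over heavy $a$ shows that their total $\nu_v$-mass is at most $8I_v/(0.98\ell_v)\le9I_v/\ell_v$. The first claim follows, because $\log(2\ell)/\ell$ is nonincreasing on the positive integers. If $f$ is close to $1$, then $g^2<4$ and no color is heavy.
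\end{proof}

\section{Tight Upper Bounds through Gluing along Cliques}\label{sec:glue}

Let $\bA=(A_1,\dots,A_t)$ be the color pairs drawn by the dynamics on $G$ pinned at $K$. Define
\[
\eps_t(G,K)=\max_{X_0}\ \E_{\bA}\,\dTV\bigl(\Law(X_t\mid\bA),\ \mu(\,\cdot\mid\sigma_K=X_0|_K)\bigr).
\]
By convexity, $\eps_t(G,\emptyset)$ bounds the usual distance to equilibrium. Write $\Trel(G,K)$ for the relaxation time of the pinned dynamics.

\begin{lemma}[Gluing]\label{lem:glue}
Let $G$ be obtained by gluing $J$ to $H$ along $K$, and let $(X_t)$ be the dynamics on $G$ pinned at $K_0\subseteq V(H)$.
\begin{enumerate}
\item The restriction $X_t|_H$ is the dynamics on $H$ pinned at $K_0$. Up to a time-dependent permutation of the colors, $X_t|_J$ is the dynamics on $J$ pinned at $K$.
\item $\eps_t(G,K_0)\le\eps_t(H,K_0)+\eps_t(J,K)$.
\item $\Trel(G,K_0)\le\max\{\Trel(H,K_0),\Trel(J,K)\}$.
\end{enumerate}
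\end{lemma}

\begin{proof}
(1) Since $K$ is a clique, at most one $A$-component of $H$ meets it, and likewise for $J$. So the $A$-components of $G$ are those of $H$, one of them possibly enlarged, together with those of $J$ that miss $K$. This proves the claim about $H$.

Let $\tau_A$ be the transposition of the colors in $A$. Set $\pi_0=\mathrm{id}$. Set $\pi_i=\tau_{A_i}\pi_{i-1}$ if step $i$ flips a component meeting $K$, and $\pi_i=\pi_{i-1}$ otherwise. Put
\[
X'_i=\pi_i^{-1}\circ X_i|_J,\qquad A'_i=\pi_{i-1}^{-1}(A_i).
\]
The pairs $A'_i$ are independent and uniform, because $A_i$ is independent of the past. Condition on $\bA$ and on the trajectory on $H$. These determine all $\pi_i$ and $A_i'$, and they leave the coins of the components of $J$ missing $K$ independent and fair. In $X'$, the component meeting $K$ never changes. Every other $A'_i$-component flips according to its coin, read in reverse when $\pi_i\ne\pi_{i-1}$. So, under this conditioning, $X'$ is the pinned dynamics driven by $(A'_i)$.

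(2) By the last statement, the law of $X_t|_J$ given $\bA$ and the trajectory on $H$ is within $\eps_t(J,K)$, on average, of the uniform extension of $X_t|_K$. By convexity, this remains true if we condition only on $\bA$ and $X_t|_H$. All proper colorings of $K$ have equally many extensions to $J$. Hence the stationary distribution on $G$ is the stationary distribution on $H$ followed by a uniform extension. The triangle inequality gives the claim.

(3) By (1), $P$ preserves the space of functions of $\sigma_H$ and acts on it as the chain on $H$. It therefore also preserves the orthogonal complement. For $\phi$ in the complement, $\E[\phi\mid\sigma_H]=0$, and so \eqref{eq:dir} gives
\[
\Var\phi=\E\Var(\phi\mid\sigma_H)\le\Trel(J,K)\,\E_A\E\Var(\phi\mid\cF_A,\sigma_H)\le\Trel(J,K)\,\langle\phi,(I-P)\phi\rangle_\mu.\qedhere
\]
\end{proof}

\subsection{Chordal Graphs}
By Lemma~\ref{lem:glue}, it is enough to treat one clique.

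\begin{lemma}[Pinned cliques]\label{lem:clique}
Let $J$ be a complete graph on at most $q$ vertices, and let $K\subseteq V(J)$ satisfy $u=q-|K|\ge2$. With $T=q(q-1)/u$, we have $\Trel(J,K)\le T$ and $\eps_t(J,K)\le qe^{-t/(4T)}$.
\end{lemma}

\begin{proof}
A step does nothing unless both colors of $A$ are among the $u$ colors absent from $K$. In that case it applies $\tau_A$ with probability $1/2$. So the chain is a projection of a walk on the symmetric group on $u$ colors, and it suffices to bound that walk. Here $\Pi_A$ is either the identity or $(1+\tau_A)/2$, and $P$ is central in the group algebra.

We use two standard facts~\cite{DS81}. Let $\lambda$ be a partition of $u$ with conjugate $\lambda'$, and let $d_\lambda$ be the dimension of its irreducible representation. First, the sum of all transpositions acts on this representation as the scalar $c_\lambda=\sum_i\binom{\lambda_i}2-\sum_i\binom{\lambda'_i}2$. Second, $\sum_{\lambda:\lambda_1=u-j}d_\lambda^2\le\binom uj^2j!\le u^{2j}/j!$.

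Thus $P$ acts as the scalar
\[
\beta_\lambda=1-\frac{\binom u2-c_\lambda}{q(q-1)}\ge0.
\]
If $\lambda_1=u-j$, then $c_\lambda\le u(\lambda_1-1)/2$, so $\beta_\lambda\le1-j/(2T)$. For $j=1$, direct evaluation gives $\beta_\lambda=1-1/T$. This proves the bound on $\Trel$.

Each $\Pi_A$ preserves the isotypic components of the regular representation. On the component of $\lambda$ we have $\E_A\|\Pi_A\phi\|^2=\langle\phi,P\phi\rangle=\beta_\lambda\|\phi\|^2$. By Plancherel's formula, the $\chi^2$-divergence from uniform of the walk at time $t$, given $\bA$, has expectation
\[
\sum_{\lambda\ne(u)}d_\lambda^2\beta_\lambda^t\le e^z-1,\qquad\text{where } z=u^2e^{-t/(2T)}.
\]
Hence $\eps_t(J,K)\le\min\{1,\frac12\sqrt{e^z-1}\}\le\sqrt z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chordal}]
Put $T=q(q-1)/(q-s)$, and glue the maximal cliques as in Fact~\ref{fact:chordal}, with $K_1=\emptyset$. If $|K_i|=q-1$, the pinned chain on $J_i$ has one state. Otherwise $|K_i|\le s$. Lemmas~\ref{lem:glue} and~\ref{lem:clique} give $\Trel\le T$ and $\eps_t(G,\emptyset)\le nqe^{-t/(4T)}$. So $\Tmix=O(T\log(nq))$. Since $T\ge q-1$, Lemma~\ref{lem:many} turns this into $O(T\log n)$. Note also that $s\le\omega-1$.

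It remains to show $\Trel\ge T$. For $s=0$ this is \eqref{eq:ACTE-lower}. Otherwise Fact~\ref{fact:chordal} gives a clique $K$ of size $s$ that separates two vertices $v,w$, each adjacent to all of $K$. We follow the indicator of $\sigma_v=\sigma_w$. If $A$ contains a color of $K$, then those of $v,w$ with a color in $A$ lie in one $A$-component, and the indicator does not change. If $A$ contains no color of $K$, then $v$ and $w$ are not in a common $A$-component. So the indicator is a Markov chain that moves from $1$ to $0$ with probability $\frac{q-s-1}{q(q-1)}$ and from $0$ to $1$ with probability $\frac1{q(q-1)}$. Its eigenvalue $1-1/T$ is also an eigenvalue of $P$.
\end{proof}

\subsection{Outerplanar Graphs}
The only new piece is a cycle pinned at an edge.

\begin{lemma}[Pinned cycles]\label{lem:cycle}
Let $J$ be a cycle on at most $n$ vertices, let $K$ consist of the ends of one edge, and let $q\ge102$. Then $\eps_{201t}(J,K)\le3nqe^{-t/(10q)}$.
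\end{lemma}

\begin{proof}
Delete an edge $e\ne K$ to get a path $J'$. This path is built from $K$ by gluing edges along single vertices, so Lemmas~\ref{lem:glue} and~\ref{lem:clique} give $\eps_t(J',K)\le nqe^{-t/(4q)}$.

Start the pinned chains on $J$ and $J'$ from the same coloring of $J$. Let $\nu,\nu'$ be their laws at time $t$ given $\bA$, and let $\mu,\mu'$ be their stationary distributions. On colorings of $J$ we have $\mu'\le\mu$.

Let $N$ count the steps $i\le t$ of the chain on $J$ at which $A_i$ is the current pair of colors on $e$. Averaged over $\bA$, $N$ is binomial with parameters $t$ and $1/\binom q2$. At each such step, deleting $e$ adds at most one component that may flip. At the other steps it changes no component. Hence, for fixed $\bA$, a trajectory on $J$ has at most $2^N$ times the probability of the same trajectory on $J'$. With $R=e^{t/(8q)}$, it follows that
\[
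\sum_\sigma\bigl(\nu(\sigma)-R\mu(\sigma)\bigr)_+\le\Pr[2^N>R\mid\bA]+R\,\dTV(\nu',\mu').
\]
Since $\E2^N\le e^{2t/(q(q-1))}$ and $q\ge102$, the expectation of the right side is at most
\[
e^{-t/(10q)}+nqe^{-t/(8q)}\le2nqe^{-t/(10q)}.
\]
Thus $\nu=h\mu+\nu''$, where $h=\min\{\nu/\mu,R\}$ and $\nu''\ge0$ has expected mass at most $2nqe^{-t/(10q)}$. Note that $\Var_\mu h\le R$.

Order the cycle with $K$ first. Every vertex has at most two guards, so the pinned form of Theorem~\ref{thm:guard} gives $\Trel(J,K)\le402q(q-1)/(q-2)\le410q$. Run $200t$ further steps, and let $h'$ be the image of $h$ under their projections. By \eqref{eq:dir},
\[
\E\Var_\mu h'\le Re^{-200t/(410q)}\le e^{-t/(5q)}.
\]
Given all the pairs, the distance to $\mu$ at time $201t$ is at most $\frac12\sqrt{\Var_\mu h'}$ plus the mass of $\nu''$. Taking expectations proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
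For $q\le101$, the claim is the bound \eqref{eq:old} from~\cite[Theorem 1.12]{WYZ26}. Let $q\ge102$. The construction in Fact~\ref{fact:outer} has at most $n$ pieces. Lemmas~\ref{lem:glue}, \ref{lem:clique} and~\ref{lem:cycle} give $\eps_{201t}(G,\emptyset)\le3n^2qe^{-t/(10q)}$. So $\Tmix=O(q\log(nq))$, and Lemma~\ref{lem:many} completes the proof.
\end{proof}

\section{Lower Bounds on the Mixing Time}\label{sec:lower}

We track empirical frequencies which, up to noise, follow a process of repeated averages of the kind studied in~\cite{CDSZ22}. Such a process produces only dyadic numbers. This observation, and the statistic that we use for the path, come from~\cite{WYZ26}. The following lemma controls the denominators; we prove it at the end of the section. Norms are Euclidean, and $U$ is the uniform probability vector.

\begin{lemma}[Noisy averaging]\label{lem:dyadic}
Let $Z$ be a finite set whose size is not a power of two. Let $\iota_1,\iota_2,\dots$ be independent random involutions of $Z$, each moving any given point with probability at most $\lambda$. Let $Y_0\in\mathbb R^Z$ be a point mass, and let
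\[
Y_t=\tfrac12(I+\iota_t)Y_{t-1}+\xi_t,
\]
where the $\xi_t$ are martingale differences conditionally on all the involutions, and $\E\|\xi_t\|^2\le\lambda/N$. If $N$ exceeds an absolute constant and $t\le(\log N)/(24\lambda)$, then $\|Y_t-U\|\ge N^{-1/3}$ with probability at least $0.8$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For (1) and (2), we find a statistic $Y$ that evolves as in Lemma~\ref{lem:dyadic} and has $\E_\mu\|Y-U\|^2\le5/N$. By Markov's inequality, the event $\|Y-U\|\ge N^{-1/3}$ then has $\mu$-probability at most $5N^{-1/3}$. So $\Tmix>(\log N)/(24\lambda)$ for large $N$. For bounded $N$, we use instead $\Tmix\ge(\Trel-1)\log2$ \cite[Theorem 12.5]{LP17} and the value of $\Trel$ from Theorem~\ref{thm:chordal}.

(1) Let $N=n-1$ and $Z=\binom{[q]}2$. One of $q$ and $q-1$ is odd and at least $3$, so $|Z|$ is not a power of two. The \emph{type} of an edge is its pair of colors. Let $Y$ be the empirical distribution of types, and start from a $2$-coloring.

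Let $\iota_t$ be the action of $\tau_{A_t}$ on $Z$. It moves a given type with probability at most $\lambda=4/q$. An edge can change type only if exactly one of its ends has a color in $A_t$, and then $\iota_t$ is applied to its type precisely when the component of that end flips. A component with $b\le2$ such edges changes $Y$ by a vector of norm at most $\sqrt2\,b/N$ when it flips. It therefore contributes at most $b^2/(2N^2)\le b/N^2$ to the variance. The expected total number of such edges is at most $\lambda N$, so $\E\|\xi_t\|^2\le\lambda/N$.

Under $\mu$, the colors along the path form a Markov chain that is within $(q-1)^{-k}$ of uniform after $k$ steps. Two edges with $k$ edges between them thus have equal types with probability at most $1/|Z|+2^{-k}$. Hence $\E_\mu\|Y-U\|^2\le(1+2\sum_{k\ge0}2^{-k})/N=5/N$.

(2) Let $u$ be the least odd integer with $u\ge\max\{3,q-\omega+1\}$. Then $u\le q$ and $u\le3(q-\omega+1)$. Take a clique of size $\omega$ and a subset $K$ of it of size $q-u\le\omega-1$. Add $N=n-\omega\ge n/2$ vertices, each with neighborhood $K$. This graph is chordal with clique number $\omega$, and it has $\Trel\ge q(q-1)/u$.

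Let $Y$ be the empirical distribution of the colors of the added vertices, viewed on the $u$ colors absent from $K$. Start with all added vertices equally colored. The norm $\|Y-U\|$ is invariant under permutations of the colors. By Lemma~\ref{lem:glue}(1), we may therefore run the dynamics on $K$ and the added vertices, pinned at $K$. In that chain, a pair containing a color of $K$ does nothing. Any other pair $A$ recolors each added vertex with a color in $A$ independently and uniformly in $A$. So Lemma~\ref{lem:dyadic} applies with $\lambda=(u-1)/\binom q2$ and $\E\|\xi_t\|^2=\lambda/(2N)$. Under $\mu$, the added vertices are independent and uniform given $\sigma_K$, so $\E_\mu\|Y-U\|^2\le1/N$.

(3) Take vertices $x,y,z$ and the edge $xz$. Add $k$ vertices with neighborhood $\{x,y\}$ and $k$ vertices with neighborhood $\{y,z\}$. This graph has treewidth two. The events $S=\{\sigma_x=\sigma_y\}$ and $\{\sigma_z=\sigma_y\}$ are disjoint and equally likely, so $0<\mu(S)\le1/2$.

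To leave $S$, the chain must draw a pair $\{\sigma_x,b\}$ such that no common neighbor of $x$ and $y$ has color $b$. Under $\mu(\,\cdot\mid S)$ and given $\sigma_x$, these $k$ neighbors are independent and uniform on $q-1$ colors. So the escape probability is at most $e^{-k/(q-1)}$. The bottleneck bound~\cite[Theorem 7.4]{LP17} gives $\Tmix\ge\frac14e^{k/(q-1)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dyadic}]
Let $Y_0$ be the point mass at $z_*$, and let $p_t$ solve the same recursion without noise. The averaging maps are contractions, so $\E\|Y_t-p_t\|^2\le\lambda t/N\le(\log N)/N$.

Consider backward paths $z_t=z_*,z_{t-1},\dots,z_0$ with $z_{i-1}\in\{z_i,\iota_iz_i\}$. The \emph{weight} of such a path is $2^h$, where $h$ counts the indices $i$ with $\iota_iz_i\ne z_i$. Then $p_t(z_*)$ is the sum of the reciprocal weights of the paths with $z_0=z_*$, and the constant path is one of them. So $p_t(z_*)$ is a positive integer multiple of $1/W$, where $W$ is the largest weight.

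A backward step with $\iota_iz_i\ne z_i$ replaces a path by two paths of twice its weight. The expected total weight is therefore at most $(1+3\lambda)^t\le N^{1/8}$. Hence $W\le10N^{1/8}$ with probability at least $0.9$.

If $|Z|\ge2W$, then $|p_t(z_*)-1/|Z||\ge1/(2W)$. Otherwise, since $|Z|$ is not a power of two, this difference is at least $1/(W|Z|)\ge1/(2W^2)$. So $\|p_t-U\|\ge N^{-1/4}/200$ with probability at least $0.9$. For large $N$ this bound exceeds $2N^{-1/3}$, and $\Pr[\|Y_t-p_t\|>N^{-1/3}]\le N^{-1/3}\log N\le0.1$.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:open}

Guard orderings give logarithmic mixing of the WSK dynamics without clique separators and without a degree bound. On chordal and outerplanar graphs, the worst-case mixing time is now known up to absolute constants. We were not able to settle the following.

\begin{itemize}
\item In Corollary~\ref{cor:classes}, the ACTE constant and the relaxation time have the right order, but the mixing bound is a factor $\log q$ above the lower bound for paths. We expect $O(q\log n)$. By \eqref{eq:ACTE-lower}, this cannot follow from \eqref{eq:ACTE-mix}.
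\item We have not optimized the constant $50$. Does the WSK dynamics mix rapidly on every $(d,d)$-guarded graph once $q\ge d+2$? This would include sampling with $\Delta+2$ colors on general graphs.
\item Two problems raised in~\cite{WYZ26} lie outside our range of colors and are not addressed here: $3$-colorings of the even torus, and edge colorings of general graphs with $\Delta+2$ colors.
\end{itemize}

\end{document}
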